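\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Groups covered by conjugates of abelian subgroups]{Finitely presented groups covered by the conjugates of two abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

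\begin{abstract}
A group fails to be invariably generated exactly when it is the union of the conjugates of a proper subgroup. We show that this can happen in an extreme way under strong finiteness conditions. We construct a finitely presented torsion-free group that contains every recursively presented torsion-free group, and in which every element is conjugate into one of two abelian subgroups. These two subgroups generate a metabelian group.

We then prove that every countable torsion-free group embeds in a group of type $\FP_2$ with commuting elements $a,t$ such that every non-trivial element is conjugate to $a$ or to a power of $t$. This disproves the homological version of a conjecture of von Puttkamer and Wu, and gives groups of type $\FP_2$ with exponential growth and linear conjugacy growth.
\end{abstract}

\maketitle

\section{Introduction}

A subset $S$ of a group $G$ \emph{invariably generates} $G$ if it still generates $G$ after each of its elements is replaced by an arbitrary conjugate. Groups with such a subset are called \emph{invariably generated} (IG). Let us say that $G$ is \emph{covered} by subgroups $H_1,\dots,H_k$ if every element of $G$ is conjugate into some $H_i$. Then $G$ is IG if and only if no proper subgroup covers it, or, equivalently, if every transitive action of $G$ on at least two points has a fixed-point-free element. Finite groups are IG by Jordan's theorem of 1872. The infinite case was taken up by Wiegold \cite{Wie} and by Kantor, Lubotzky and Shalev \cite{KLS}.

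Many finitely presented groups are not IG, including non-elementary hyperbolic groups \cite{Gel} and Thompson's groups $T$ and $V$ \cite{GGJ}. The covering subgroups found in these papers come from infinite ping-pong arguments. It is much harder to cover a group by a \emph{small} subgroup. Guba \cite{Guba} constructed a finitely generated non-cyclic group covered by a cyclic subgroup, and Osin \cite{Osin} constructed finitely generated infinite groups with two conjugacy classes. Minasyan \cite{Min} produced a group that is covered by a proper free subgroup of rank $2$ and has index $2$ in an IG group; Goffer and Lazarovich \cite{GL} independently obtained a similar example. All these groups are obtained by imposing infinitely many relations, one small cancellation step at a time.

Whether anything of this kind can be finitely presented is an old problem, which has been posed in several forms.
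\begin{itemize}
\item Anosov asked for a non-cyclic finitely presented group covered by a cyclic subgroup \cite[Problem 8.8(b)]{Kou}.
\item Juan-Pineda and Leary \cite{JPL} conjectured that only virtually cyclic groups have a finite classifying space for the family of virtually cyclic subgroups. A group with such a space is finitely presented and has property BVC: it has finitely many virtually cyclic subgroups whose conjugates contain all the others. Von Puttkamer and Wu \cite{vPW1} conjectured that every finitely presented group with BVC is virtually cyclic.
\item Guba and Sapir \cite{GS} pointed out the lack of finitely presented groups with exponential growth and subexponential conjugacy growth. Finitely generated examples are plentiful \cite{HO}.
\end{itemize}

Our first result shows that finite presentability is no obstacle once cyclic subgroups are replaced by abelian ones.

\begin{thm}\label{thm:fp}
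There exist a finitely presented torsion-free group $G=K\rtimes\langle t\rangle$ and a free abelian subgroup $A\leqslant K$ with the following properties.
\begin{itemize}
\item[(i)] Every element of $K$ is conjugate into $A$, and for $n\ne0$ every element of $Kt^n$ is conjugate to $t^n$.
\item[(ii)] The subgroup $\langle A,t\rangle$ is metabelian, and it lies in a $3$-generated solvable subgroup $B$ of $G$.
\item[(iii)] Every recursively presented torsion-free group embeds in $G$.
\end{itemize}
\end{thm}

Thus $G$ acts transitively on an infinite set, with metabelian stabilizers, so that every element has a fixed point. As far as we know, no non-amenable finitely presented group was known to be covered by an amenable subgroup, or by finitely many abelian ones. In the presence of (iii), the subgroup $A$ cannot be finitely generated and $B$ cannot be metabelian: see Remark~\ref{rem:optimal}.

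A hyperbolic group cannot be covered by a quasiconvex subgroup of infinite index \cite[Proposition~1]{Min2}. Theorem~\ref{thm:fp} shows that finite generation cannot replace quasiconvexity here.

\begin{cor}\label{cor:hyp}
There is a torsion-free hyperbolic group, linear over $\Z$, which is the union of the conjugates of a finitely generated subgroup of infinite index.
\end{cor}

Our second result reaches cyclic subgroups, with finite presentability replaced by its homological counterpart. Recall that a group $\Gamma$ is \emph{of type} $\FP_2$ if the trivial module $\Z$ has a projective resolution over $\Z\Gamma$ whose terms in degrees $0,1,2$ are finitely generated.

\begin{thm}\label{thm:FP2}
Every countable torsion-free group embeds in a torsion-free group $\Gamma$ such that all of the following hold.
\begin{itemize}
\item[(i)] $\Gamma$ is of type $\FP_2$. More precisely, it is a quotient of the group $G$ from Theorem~\ref{thm:fp} by a perfect normal subgroup.
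\item[(ii)] There are elements $a,t\in\Gamma$, with $\langle a,t\rangle\cong\Z^2$, such that every non-trivial element of $\Gamma$ is conjugate to $a$ or to a power of $t$.
\item[(iii)] $\Gamma$ contains a non-abelian free group. For a suitable generating set of size $3$ and every $n\ge1$, the ball of radius $n$ meets exactly $2n+2$ conjugacy classes.
\end{itemize}
\end{thm}

So $\Gamma$ is the union of the conjugates of a single subgroup isomorphic to $\Z^2$. A torsion-free virtually cyclic group is cyclic, hence (ii) implies BVC. Therefore the conjecture of von Puttkamer and Wu is false for groups of type $\FP_2$. There are continuum many counterexamples, because a countable group has only countably many finitely generated subgroups. By (iii), the groups sought by Guba and Sapir also exist in type $\FP_2$.

The closest earlier examples are those of von Puttkamer and Wu \cite{vPW2}. They used small cancellation to build finitely generated groups $L\rtimes\Z$ with BVC, in which $L$ has two conjugacy classes. Theorem~\ref{thm:FP2} also strengthens, for torsion-free groups, Leary's theorem \cite{Leary} that every countable group embeds in a group of type $\FP_2$.

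We do not settle the three problems above for finitely presented groups. The obstacles are described in Remark~\ref{rem:open}.

\subsection{Ideas of proofs}
No small cancellation theory is used. The group $G$ is an ascending HNN-extension of a $2$-generated group $U$, with a stable letter $t$ that conjugates $U$ onto a proper subgroup $\psi(U)$. The group $U$ must satisfy an infinite list $\cR$ of relations. A variant of Higman's rope trick \cite{Hig} derives these relations for $\psi(U)$ from finitely many relations of $U$, and conjugation by $t$ carries them back to $U$. The principle that a cyclic extension of an infinitely presented group may be finitely presented is familiar from the work of Grigorchuk \cite{Gri} and of Ol'shanskii and Sapir \cite{OS}.

Two difficulties arise. First, the relations have to refer to themselves. To conjugate $ut^n$ to $t^n$ one needs an element $z$ with $z=u\psi^n(z)$, and this element must lie in the finitely generated group $U$. We solve all such equations by reserving in advance a word in the generators for each unknown, using the embedding theorem of Higman, Neumann and Neumann \cite{HNN}.

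Second, the list $\cR$ has to be recursively enumerable, although $U$ has unsolvable word problem. We cannot ask for a word to be conjugate to a fixed element, since the word may turn out to be trivial. So we only conjugate pairs of words that are bound to be trivial simultaneously.

This restriction still leaves enough freedom for Theorem~\ref{thm:FP2}. We arrange that every normal subgroup of $G$ contained in $K$ is perfect, so that all the corresponding quotients are of type $\FP_2$. We also arrange that, in each of these quotients, elements of the image of $K$ with the same normal closure in this image are conjugate. It then remains to divide by a maximal normal subgroup of $K$, and this step does not have to be effective.

\section{Preliminaries}

\subsection{Notation and terminology}
We write $\N=\{1,2,\dots\}$, $u^v=vuv^{-1}$ and $[u,v]=uvu^{-1}v^{-1}$. The normal closure of a subset $S$ in a group $L$ is denoted by $\ncl{S}_L$. A group is \emph{recursively presented} if it has a presentation with countably many generators and a recursively enumerable set of relators.

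We use two standard facts about amalgamated products and HNN-extensions, possibly with infinitely many stable letters: the vertex groups embed, and the resulting group is torsion-free if the vertex groups are (see \cite[Chapter~IV]{LS}).

If $\psi$ is an injective endomorphism of a group $U$, then the \emph{ascending HNN-extension}
\[\langle U,t\mid u^t=\psi(u),\ u\in U\rangle\]
equals $K\rtimes\langle t\rangle$, where $K=\bigcup_{j\ge0}t^{-j}Ut^j$ is an increasing union. Hence every finite subset of $K$ is conjugated into $U$, and even into $\psi(U)$, by a power of $t$.

\subsection{A subgroup of the free group of rank two}
Throughout the paper $F$ is the free group on $\{x,y\}$. Put $w=x^{-1}yx$ and
\[X_i=(x^{-1}w^{-i}yw^{i}x)(y^{-i}w^{-1}y^{i}),\qquad i\in\N,\]
and let $E=\langle X_1,X_2,\dots\rangle\leqslant F$. The next lemma is the embedding theorem of \cite{HNN}. We recall its proof because we need the words $X_i$ to be independent of the group being embedded.

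\begin{lemma}\label{lem:HNN}
The elements $X_i$ form a free basis of $E$. For every subset $S\subseteq E$ the natural map $E/\ncl{S}_E\to F/\ncl{S}_F$ is injective. If its domain is torsion-free, then so is its target.
\end{lemma}

\begin{proof}
Let $Q=\langle q_1,q_2,\dots\mid R\rangle$ be any presentation. Treating $y$ and $w$ as free letters, consider the following two families in $Q*F(y,w)$:
\[y,\ w^{-i}yw^i\ \ (i\in\N)\qquad\text{and}\qquad w,\ q_iy^{-i}wy^i\ \ (i\in\N).\]
Each is a free basis of the subgroup it generates, as one sees by projecting to $F(y,w)$. Form the HNN-extension with stable letter $x$ and relations
\[x^{-1}yx=w,\qquad x^{-1}(w^{-i}yw^i)x=q_iy^{-i}wy^i.\]
It contains $Q$, and it is torsion-free if $Q$ is. Eliminating $w$ and the $q_i$ gives $q_i=X_i$ and the presentation $\langle x,y\mid r(X_1,X_2,\dots),\ r\in R\rangle$. The case $R=\emptyset$ proves the first claim, and the general case proves the rest.
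\end{proof}

\subsection{Two auxiliary groups}
The first group is due to P.~Hall \cite{Hall}. Take the free nilpotent group of class $2$ on generators $\alpha_i$, $i\in\Z$, and impose the relations $[\alpha_{i+k},\alpha_i]=[\alpha_k,\alpha_0]$ for all $i\in\Z$, $k\in\N$. Extend it by an infinite cyclic group $\langle\beta\rangle$ acting by $\alpha_i^\beta=\alpha_{i+1}$. The resulting group $H$ is generated by $\alpha=\alpha_0$ and $\beta$, and it is recursively presented. The elements $[\alpha^{\beta^k},\alpha]$, $k\in\N$, form a basis of a central free abelian subgroup $D$, and $H/D\cong\Z\wr\Z$. In particular, $H$ is solvable.

Using a computable bijection between $\N$ and $F$, we rename the basis of $D$ as $(d_u)_{u\in F}$. We regard each $d_u$ as a word in $\alpha,\beta$. For a subset $N\subseteq F$ let
\[H_N=H/\langle d_u\mid u\in N\rangle .\]
This group is torsion-free, and the elements $d_u$ with $u\notin N$ form a basis of a free abelian subgroup of it.

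The second group comes from the torsion-free version of Higman's embedding theorem.

\begin{thm}[see \cite{Chi}]\label{thm:universal}
There is a finitely presented torsion-free group $M$ which contains a copy of every recursively presented torsion-free group.
\end{thm}

We fix such a group $M$, with a finite presentation on generators $m_1,\dots,m_l$.

\subsection{Groups of type $\FP_2$}
The following observation is well known.

\begin{lemma}\label{lem:FP2}
If $G$ is finitely presented and $Z\lhd G$ is perfect, then $G/Z$ is of type $\FP_2$.
\end{lemma}

\begin{proof}
Take a finite $2$-complex with fundamental group $G$, and let $Y$ be its cover corresponding to $Z$. Then $H_1(Y)=Z/[Z,Z]=0$. So the cellular chain complex $C_2(Y)\to C_1(Y)\to C_0(Y)\to\Z\to0$ is exact, and each $C_i(Y)$ is a finitely generated free $\Z[G/Z]$-module.
\end{proof}

\section{The main construction}\label{sec:construction}

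\subsection{The relations}
Let $\cA$ be the countable alphabet consisting of
\begin{itemize}
\item the letters $x',y',\alpha,\beta$ and $g=g_0,g_1,g_2,\dots$;
\item a letter $c_\pi$ for every ordered pair $\pi$ of reduced words in $x',y',\alpha,\beta,g$;
\item a letter $z_{u,n}$ for every $u\in F$ and $n\in\N$;
\item the letters $s,m_1,\dots,m_l$.
\end{itemize}
Fix a computable bijection between $\cA$ and $\{X_1,X_2,\dots\}$, and use it to identify the two sets. From now on every letter of $\cA$ is an element of $F$, and $E$ is the free group on $\cA$. Write $E=E_1*\langle s,m_1,\dots,m_l\rangle$, where $E_1$ is generated by the remaining letters.

Define an endomorphism $\varphi$ of $F$ by
\[\varphi(x)=x',\qquad\varphi(y)=y'.\]
It maps $F$ isomorphically onto the free factor $\langle x',y'\rangle$ of $E_1$. Note that $\varphi^n(u)\in\langle x',y'\rangle$ for all $u\in F$ and $n\in\N$.

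Let $\cP$ consist of the following pairs of words in $x',y',\alpha,\beta,g$:
\begin{enumerate}[(P1)]
\item $\bigl(\varphi(u),\ d_u\bigr)$, for $u\in F$;
\item $\bigl(\varphi(u),\ [\varphi(u),\varphi(u)^g]\bigr)$, for $u\in F$;
\item $\bigl(\varphi^2(u)\varphi(u)^g,\ \varphi^2(u)\bigr)$, for $u\in F$;
\item $(x'g,\ g)$ and $(y'g,\ g)$;
\item $\bigl(\varphi(u)\varphi(p)^g\varphi(q)^{g^2},\ \varphi(v)\varphi(p)^g\varphi(q)^{g^2}\bigr)$, for all $u,v,p,q\in F$ such that $\ncl{u,p,q}_F=\ncl{v,p,q}_F$.
\end{enumerate}
Only (P1) is needed for Theorem~\ref{thm:fp}. Let $\cR\subseteq E_1$ be the set of relators expressing the relations below:
\begin{enumerate}[(R1)]
\item a recursively enumerable set of defining relations of $H$, in the letters $\alpha,\beta$;
\item $\alpha$ and $\beta$ commute with $x'$ and $y'$;
\item $c_\pi\,\omega_1\,c_\pi^{-1}=\omega_2$, for every $\pi=(\omega_1,\omega_2)\in\cP$;
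\item $z_{u,n}=\varphi(u)\varphi^n(z_{u,n})$, for every $u\in F$ and $n\in\N$.
\end{enumerate}
On the right-hand side of (R4) the letter $z_{u,n}$ is read as a word in $x,y$, so this side is a word in $x',y'$. Membership in the normal closure of a finite subset of $F$ is a recursively enumerable condition. Hence $\cP$ and $\cR$ are recursively enumerable.

The construction has one parameter: a countable torsion-free group $C$ with a generating sequence $g_0,g_1,\dots$, where $g_0\ne1$. Let $\cC\subseteq E_1$ be the set of all words in the letters $g_i$ that are trivial in $C$. We do not assume that $\cC$ is recursively enumerable. If $C$ is free on the $g_i$, then $\cC=\{1\}$.

\subsection{One step}

\begin{defn}
A normal subgroup $N\lhd F$ is \emph{admissible} if $F/N$ is torsion-free and $\varphi^{-1}(N)\subseteq N$.
\end{defn}

\begin{lemma}\label{lem:Q1}
Let $N$ be admissible and let $V=F/N$. Then the group
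\[Q_1=E_1/\ncl{\cR\cup\cC\cup\varphi(N)}_{E_1}\]
is torsion-free. The natural maps of $H_N$ and $C$ to $Q_1$ are injective, and so is the map $V\to Q_1$ induced by $\varphi$.
\end{lemma}

\begin{proof}
Consider the torsion-free group $Q_0=(H_N\times V)*C$. Let the letters $x',y'$ denote the images of $x,y$ in $V$, so that the word $\varphi(u)$ represents $uN\in V$. The defining relators of $Q_0$ are (R1), (R2), $\cC$, $\varphi(N)$, and the words $d_u$ with $u\in N$.

We claim that the two words of any pair in $\cP$ are either both trivial or both non-trivial in $Q_0$. Since $g$ has infinite order in $C$, the subgroups $V$, $V^g$ and $V^{g^2}$ generate their free product. We check the five types in turn.
\begin{itemize}
\item In (P1) and (P2), each word is trivial if and only if $u\in N$.
\item In (P3), the first word is trivial if and only if $\varphi(u)\in N$ and $u\in N$. The second is trivial if and only if $\varphi(u)\in N$. These conditions agree because $N$ is admissible.
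\item In (P4), all the words have a non-trivial image in $C$.
\item In (P5), the first word is trivial if and only if $u,p,q\in N$, and the second is trivial if and only if $v,p,q\in N$. These conditions agree because the two triples have the same normal closure.
\end{itemize}

As $Q_0$ is torsion-free, the two words of each pair generate isomorphic cyclic subgroups. So adding the letters $c_\pi$, $\pi\in\cP$, and the relations (R3) produces an HNN-extension of $Q_0$. The relators $d_u$, $u\in N$, now follow from $\varphi(N)$ and the relations given by (P1), and we discard them. The letters $c_\pi$ with $\pi\notin\cP$ occur in no relator and contribute a free factor. Finally, each relation (R4) expresses a new generator $z_{u,n}$ as a word in $x',y'$, so adding these generators and relations does not change the group.

We have arrived at the presentation of $Q_1$. Thus $Q_1$ is torsion-free and contains $Q_0$.
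\end{proof}

The trivial subgroup of $F$ is admissible. Apply Lemma~\ref{lem:Q1} to it, with $C$ free on the $g_i$, and set
\[N_1=\ncl{\cR}_F,\qquad V_1=F/N_1.\]
We have $E/\ncl{\cR}_E=Q_1*\langle s,m_1,\dots,m_l\rangle$, where the second factor is free. By Lemma~\ref{lem:HNN}, the group $V_1$ is torsion-free and $\varphi^{-1}(N_1)=\{1\}$. Hence $N_1$ is admissible.

Since $V_1$ is recursively presented, Theorem~\ref{thm:universal} provides an embedding $\mu\colon V_1\to M$. Choose words $\mu_x,\mu_y$ in $m_1,\dots,m_l$ representing the images of $x$ and $y$. Let $\cF\subseteq E$ be the \emph{finite} set of relators expressing the following relations:
\begin{enumerate}[(F1)]
\item the defining relations of $M$;
\item each $m_i$ commutes with $x'$ and $y'$;
\item $s\mu_xs^{-1}=\mu_xx'$ and $s\mu_ys^{-1}=\mu_yy'$.
\end{enumerate}
Neither $N_1$ nor $\cF$ depends on the parameter $C$.

\begin{lemma}\label{lem:step}
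Let $N$ be an admissible subgroup containing $N_1$, and let
\[N^+=\ncl{\cR\cup\cF\cup\cC\cup\varphi(N)}_F.\]
Then $F/N^+$ is torsion-free, $\varphi^{-1}(N^+)=N$, and the natural maps of $M$, $H_N$ and $C$ to $F/N^+$ are injective.
\end{lemma}

\begin{proof}
The group $V=F/N$ is a quotient of $V_1$; write $v\mapsto\bar v$ for the quotient map. The two homomorphisms $V_1\to M\times V$ given by
\[v\mapsto(\mu(v),1)\qquad\text{and}\qquad v\mapsto(\mu(v),\bar v)\]
are injective. Let $P$ be the HNN-extension of $M\times V$ whose stable letter $s$ conjugates the first embedding to the second. If $V$ is generated by $x',y'$ as before, then the defining relators of $P$ are $\cF\cup\varphi(N)$. Therefore
\[E/\ncl{\cR\cup\cF\cup\cC\cup\varphi(N)}_E=Q_1*_VP,\]
where $Q_1$ is the group from Lemma~\ref{lem:Q1}. This amalgamated product is torsion-free and contains $V$, $M$, $H_N$ and $C$. By Lemma~\ref{lem:HNN}, it embeds in $F/N^+$, and $F/N^+$ is torsion-free. For $u\in F$ the word $\varphi(u)$ represents $uN\in V$, so $\varphi(u)\in N^+$ if and only if $u\in N$.
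\end{proof}

\subsection{The limit}
Define normal subgroups of $F$ by
\begin{equation}\label{eq:Nk}
N_{k+1}=\ncl{\cR\cup\cF\cup\cC\cup\varphi(N_k)}_F,\qquad k\in\N .
\end{equation}
Clearly $N_1\subseteq N_2$, and $N_k\subseteq N_{k+1}$ implies $N_{k+1}\subseteq N_{k+2}$. So the sequence is increasing. If $N_k$ is admissible, then by Lemma~\ref{lem:step} the group $F/N_{k+1}$ is torsion-free and
\begin{equation}\label{eq:preimage}
\varphi^{-1}(N_{k+1})=N_k\subseteq N_{k+1}.
\end{equation}
By induction, every $N_k$ is admissible and \eqref{eq:preimage} holds for every $k$.

Let $N_\infty=\bigcup_kN_k$ and $U=F/N_\infty$. The group $U$ is torsion-free. By \eqref{eq:preimage} we have $\varphi^{-1}(N_\infty)=N_\infty$, so $\varphi$ induces an injective endomorphism $\psi$ of $U$. Define
\[G_C=\langle U,t\mid u^t=\psi(u),\ u\in U\rangle=K_C\rtimes\langle t\rangle .\]
We keep the same names for elements of $F$ and their images in $G_C$.

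\begin{prop}\label{prop:main}
The group $G_C$ is torsion-free and has the following properties.
\begin{enumerate}[(a)]
\item The natural maps of $M$ and $C$ to $K_C$ are injective.
\item For $n\ne0$, every element of $K_Ct^n$ is conjugate to $t^n$.
\item The subgroup $A=\langle d_u\mid u\in F\rangle$ is free abelian, and every element of $K_C$ is conjugate into $A$.
\item Every normal subgroup of $G_C$ contained in $K_C$ is perfect.
\item If $L\lhd K_C$, then $t^{-1}Lt\subseteq L$.
\item $K_C=\ncl{g}_{K_C}$.
\end{enumerate}
\end{prop}

\begin{proof}
As an HNN-extension of $U$, the group $G_C$ is torsion-free. Claim (a) holds because $M$ and $C$ embed in $F/N_k$ for every $k\ge2$.

(b) By taking inverses we may assume that $n\ge1$. Every element of $K_Ct^n$ is conjugated by a power of $t$ to $\psi(u)t^n$, for some $u\in F$. For $z=z_{u,n}$, relation (R4) gives
\[zt^nz^{-1}=z\,\psi^n(z)^{-1}t^n=\psi(u)t^n .\]

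(c) Every element of $K_C$ is conjugate to some $\psi(u)$, which is conjugate to $d_u$ by (P1). In particular, $d_u=1$ if $u\in N_\infty$. The group $A$ is abelian by (R1). A relation between the elements $d_u$ with $u\notin N_\infty$ would already hold in some $F/N_{k+1}$, and so in its subgroup $H_{N_k}$. There these elements are independent. Hence they form a basis of $A$.

(d) Let $Z\lhd G_C$ be contained in $K_C$. Every element of $Z$ is conjugate to some $\psi(u)\in Z$. By (P2), the latter is conjugate to $[\psi(u),\psi(u)^g]\in[Z,Z]$. Since $[Z,Z]$ is normal in $G_C$, we get $Z=[Z,Z]$.

(e) By (P3), the elements $\psi^2(u)\psi(u)^g$ and $\psi^2(u)$ are conjugate in $U$. So $\psi(u)$ lies in the normal closure of $\psi^2(u)$ in $K_C$. In other words,
\[k\in\ncl{k^t}_{K_C}\]
for every $k\in\psi(U)$. This property of $k$ is preserved under conjugation by powers of $t$, so it holds for all $k\in K_C$. Thus $k^t\in L$ implies $k\in L$.

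(f) Let $L=\ncl{g}_{K_C}$. By (P4), the subgroup $L$ contains $x'$ and $y'$, and hence $\psi(U)$. By (e) it contains $t^{-j}\psi(U)t^j$ for every $j\ge0$, so $L=K_C$.
\end{proof}

\section{A finitely presented group covered by a solvable subgroup}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
Take $C$ to be free on the $g_i$, so that $\cC=\{1\}$, and put $G=G_C$ and $K=K_C$. We claim that $G$ has the finite presentation
\begin{equation}\label{eq:pres}
\langle x,y,t\mid x^t=\varphi(x),\ y^t=\varphi(y),\ \cF\rangle .
\end{equation}
Let $\widetilde G$ be the group defined by \eqref{eq:pres}. All its relations hold in $G$, and $u^t=\varphi(u)$ in $\widetilde G$ for every $u\in F$. So it suffices to show that every element of $N_\infty$ is trivial in $\widetilde G$.

Let $r=r(x,y)\in N_1$. Then $r(\mu_x,\mu_y)=1$ in $M$, and hence in $\widetilde G$, by (F1). Using (F3) and then (F2), we obtain in $\widetilde G$
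\[1=s\,r(\mu_x,\mu_y)\,s^{-1}=r(\mu_xx',\mu_yy')=r(\mu_x,\mu_y)\,r(x',y')=\varphi(r)=r^t .\]
Thus $N_1$, which contains $\cR$, is trivial in $\widetilde G$. If $N_k$ is trivial in $\widetilde G$, then so is $\varphi(N_k)=N_k^t$, and so is $N_{k+1}$, by \eqref{eq:Nk}. This proves the claim.

Property (i) is given by parts (b) and (c) of Proposition~\ref{prop:main}. Property (iii) follows from part (a) and Theorem~\ref{thm:universal}.

For (ii), let $\overline H=\langle\alpha,\beta\rangle\leqslant U$. By (R1) this is a quotient of $H$, and by (R2) it commutes with $\psi(U)$. For $j\ge1$ the subgroup $t^j\overline Ht^{-j}$ lies in $\psi(U)$. It follows that the conjugates of $\overline H$ by distinct powers of $t$ commute with each other. Hence $B=\langle\alpha,\beta,t\rangle$ is a quotient of the restricted wreath product $H\wr\Z$, which is solvable. Since $A\leqslant\overline H$, the subgroup $\langle A,t\rangle$ lies in $B$ and is a quotient of the metabelian group $A\wr\Z$.
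\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
We use the version of the Rips construction \cite{Rips} due to Haglund and Wise \cite{HW}: every finitely presented group is the quotient of a torsion-free hyperbolic group, linear over $\Z$, by a finitely generated normal subgroup. Let $\Delta\to G$ be such an epimorphism, and let $\Lambda\leqslant\Delta$ be the full preimage of $B$.

The group $\Lambda$ is finitely generated, because $B$ and the kernel are. It covers $\Delta$, because $B$ covers $G$. It has infinite index, because $G$ contains a non-abelian free group and so is not virtually solvable.
\end{proof}

\begin{rem}\label{rem:optimal}
Suppose that a finitely generated, recursively presented group is covered by finitely many finitely generated subgroups with solvable word problem. Then it has solvable word problem itself. Indeed, given a word, enumerate the relations of the group until the word is seen to be conjugate to a word in the generators of one of the subgroups, and test the latter word.

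Finitely generated metabelian groups have solvable word problem, whereas a group satisfying (iii) of Theorem~\ref{thm:fp} does not. So such a finitely presented group cannot be covered by finitely many finitely generated metabelian subgroups.
\end{rem}

\section{Groups of type $\FP_2$ covered by two cyclic subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:FP2}]
Let $C_0$ be a countable torsion-free group. By \cite{HNN}, the free product $C_0*F$ embeds in a countable torsion-free group $C$ in which all non-trivial elements are conjugate. In particular, $C$ is simple. Choose a generating sequence $g_0\ne1,g_1,\dots$ of $C$, and form the group $G_C=K_C\rtimes\langle t\rangle$ as in Section~\ref{sec:construction}.

By Proposition~\ref{prop:main}(a) we have $g\ne1$ in $K_C$. By Zorn's lemma there is a subgroup $Z$ which is maximal among the normal subgroups of $K_C$ that do not contain $g$. By Proposition~\ref{prop:main}(f), it is a maximal proper normal subgroup of $K_C$. Then $t^{-1}Zt$ is a maximal proper normal subgroup too, and it is contained in $Z$ by Proposition~\ref{prop:main}(e). Hence $t^{-1}Zt=Z$, that is, $Z$ is normal in $G_C$. Define
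\[\Gamma=G_C/Z=L\rtimes\langle t\rangle,\qquad\text{where }L=K_C/Z .\]
The group $L$ is simple. Since $C$ is simple and $g\notin Z$, we have $C\cap Z=\{1\}$. Thus $\Gamma$ contains $C_0$ and a non-abelian free group, and $g$ has infinite order in $\Gamma$.

All the relations of \eqref{eq:pres} hold in $G_C$, so there is an epimorphism $G\to\Gamma$ sending $x,y,t$ to the elements with the same names. It preserves the exponent sum of $t$, so its kernel lies in $K$. This kernel is perfect, by Proposition~\ref{prop:main}(d) applied to $G$. Now Lemma~\ref{lem:FP2} proves (i).

\begin{lemma}\label{lem:twoclasses}
Any two non-trivial elements of $L$ are conjugate in $L$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:twoclasses}]
Let $\overline U$ be the image of $F$ in $\Gamma$, and let $\overline N$ be the kernel of $F\to\overline U$. Take $k_1,k_2\in L\setminus\{1\}$. As $L$ is simple, each of them is a product of $L$-conjugates of the other and of its inverse. These two expressions involve finitely many elements of $L$, and a power of $t$ conjugates all of them into $\overline U$. Conjugation by $t$ is an automorphism of $L$, so we may assume that $k_1$ and $k_2$ lie in $\overline U$ and have the same normal closure in $\overline U$.

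Choose preimages $u,v\in F$ of $k_1,k_2$. Then there are $p,q\in\overline N$ such that
\[v\in p\,\ncl{u}_F\qquad\text{and}\qquad u\in q\,\ncl{v}_F .\]
Hence $\ncl{u,p,q}_F=\ncl{v,p,q}_F$. By (P5), the elements
\[\varphi(u)\varphi(p)^g\varphi(q)^{g^2}\qquad\text{and}\qquad\varphi(v)\varphi(p)^g\varphi(q)^{g^2}\]
are conjugate in $\overline U$. In $\Gamma$ we have $\varphi(p)=p^t=1$ and $\varphi(q)=q^t=1$, so these two elements are $k_1^t$ and $k_2^t$. It follows that $k_1$ and $k_2$ are conjugate in $L$.
\end{proof}

By Lemma~\ref{lem:twoclasses} and Proposition~\ref{prop:main}(b), every non-trivial element of $\Gamma$ is conjugate to $g$ or to a non-zero power of $t$. In particular, $\Gamma$ is torsion-free.

Lemma~\ref{lem:twoclasses} also gives $k\in L$ with $g^t=g^k$, so that $k^{-1}t$ commutes with $g$. By Proposition~\ref{prop:main}(b) we have $k^{-1}t=hth^{-1}$ for some $h\in\Gamma$. Then $a=h^{-1}gh$ commutes with $t$. The element $a$ has infinite order and lies in $L$, while $\langle t\rangle\cap L=\{1\}$. Hence $\langle a,t\rangle\cong\Z^2$, and (ii) is proved.

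Finally, consider the generating set $\{x,y,t\}$ of $\Gamma$. The elements $x$ and $y$ lie in $L$, and they are not both trivial. So the ball of radius $n\ge1$ meets the coset $Lt^j$ exactly when $|j|\le n$, and it meets both conjugacy classes contained in $L$. Each coset $Lt^j$ with $j\ne0$ is a single conjugacy class. The ball therefore meets exactly $2n+2$ conjugacy classes, which completes the proof of (iii).
\end{proof}

\begin{rem}\label{rem:open}
The groups in Theorem~\ref{thm:FP2} have not been shown to be finitely presented, and many of them are not. By Remark~\ref{rem:optimal}, a finitely presented group with property (ii) has solvable word problem. A counterexample to the conjecture of von Puttkamer and Wu along the present lines would therefore need a version of the construction with solvable word problem.

Anosov's question needs a further idea, since all our groups map onto $\Z$. This quotient is an essential feature of the method, because the stable letter $t$ is what transfers the relations from $\psi(U)$ to $U$.
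\end{rem}

\end{document}
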